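# Leaders in the multi-type ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Bufetov proved that in the multi-type TASEP with step initial condition, the type of the rightmost particle has a half-normal limit law. We determine the limit law for the multi-type ASEP with any left jump rate $q\in[0,1)$. It is given by a Fredholm minor of a Gaussian kernel, and it is half-normal only for $q=0$. We prove joint convergence of the types and positions of any number of leading particles at any number of times, with an explicit formula for the $m$-th particle. We also show that for $q>0$ the expected number of leader changes grows like $\sqrt t$ instead of $\log t$, and we find the constant.

## 1. Introduction

Fix $q\in[0,1)$. Start from $\eta_0(x)=-x$ for $x\le0$ and $\eta_0(x)=-\infty$ (a hole) for $x>0$. The values at $x$ and $x+1$ are exchanged at rate $1$ if $\eta(x)>\eta(x+1)$, and at rate $q$ if $\eta(x)<\eta(x+1)$.

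Let $X_1(t)>X_2(t)>\cdots$ be the particle positions and $L_j(t)=\eta_t(X_j(t))$ their types. Let $\mathcal S(t)$ be the number of changes of $L_1$ up to time $t$. Put
$$\rho_t=\sqrt{(1+q)t},\qquad X_j^t(r)=\frac{X_j(rt)-(1-q)rt}{\rho_t},\qquad L_j^t(r)=\frac{L_j(rt)}{\rho_t}.$$
We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$, with $0^0=1$.

### Previous results

For $q=0$, Borodin and Bufetov [BB1] proved
$$\mathbb P\big(L_1(t)>a\sqrt t\big)\to2\bar\Phi(a/\sqrt2),\qquad \mathbb E\,\mathcal S(t)\sim\frac{3\sqrt3}{4\pi}\log t. \tag{1.1}$$
They also found the limit laws of $(X_1,L_1)$ and of $(L_1,L_2)$. They pointed to the ordering of the types of the leaders as a direction for further study.

For $q>0$, Tracy and Widom [TW, Theorem 2] found the limit law of the position $X_m$ for fixed $m$. The Brownian web distance and landscape [VV, RVV] describe the edge of the rarefaction fan in totally asymmetric models, and [ACH] treats the multi-type ASEP inside the fan. To our knowledge, no limit law for the type of a leader was known for any $q>0$.

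### New results

**Theorem A (the leader).** For every $q\in[0,1)$, the pair $(X_1^t(1),L_1^t(1))$ converges in law to a pair $(\mathcal X_1,\mathcal L_1)$. For $a\ge0$,
$$\mathbb P(\mathcal L_1>a,\ \mathcal X_1\in dy)=\frac{D_q(y,a)}{1-q}\,dy,$$
where
$$D_q(y,a)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{(0,\infty)^k}\det\big[\varphi(y+v_j-u_i)\big]_{i,j=0}^k\,dv_1\cdots dv_k, \tag{1.2}$$
with $v_0=0$, $u_0=-a$, and $u_i=qv_i$ for $i\ge1$. Moreover, as $a\to\infty$,
$$\mathbb P(\mathcal L_1>a)\sim(2-q)\,(q^2;q)_\infty\ \bar\Phi\Big(a\sqrt{\tfrac{1+q}2}\Big). \tag{1.3}$$
In particular, for $q>0$ the law of $\mathcal L_1$ is not half-normal of any scale.

At $q=0$ only the terms $k=0,1$ survive, and $D_0(y,a)=\Phi(y)\varphi(y+a)+\varphi(y)\bar\Phi(y+a)$. Integrating over $y$ recovers the limit law in (1.1).

For functions of $w\in\mathbb C^N$, let $\int\cdots[dw]$ denote integration over $(1+i\mathbb R)^N$ against $\prod_j dw_j/(2\pi i)$, and put
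$$\Delta(w)=\prod_{i<j}\frac{w_j-w_i}{w_j-qw_i}.$$

**Theorem B (all leaders).** Let $q\in[0,1)$.

1. The family $(X_j^t(r),L_j^t(r))_{j\ge1,\,r>0}$ converges in finite-dimensional distributions. Write $(\mathcal X_j,\mathcal L_j)$ for the limit at $r=1$.
2. For each $m$, the vectors $(\mathcal X_1,\dots,\mathcal X_m)$ and $(\mathcal L_1,\dots,\mathcal L_m)$ each have a density. Hence the permutation that orders $L_1(t),\dots,L_m(t)$ converges in law.
3. For each $m\ge1$ and $a\ge0$,
$$\mathbb P(\mathcal L_m>a,\ \mathcal X_m\in dy)=\sum_{n=1}^m\sum_{N\ge m}\gamma_{m,n,N}\,J_{N,n}(y,a)\,dy. \tag{1.4}$$
The series converges absolutely in $L^1(dy)$. With $S_n=w_{N-n+1}+\dots+w_N$, its terms are
$$\gamma_{m,n,N}=\frac{(-1)^{N-m}q^{\binom{N-m}2}}{(1-q^n)(q;q)_{m-n}(q;q)_{N-m}},\qquad J_{N,n}=\int\Delta(w)\,S_ne^{-aS_n}\prod_{j=1}^N\frac{e^{w_j^2/2-yw_j}}{w_j}\,[dw].$$

Proposition 4.1 also expresses the joint law of any number of leaders through explicit integrals. The expression is exact for $q=0$, and has a geometrically small error for $q>0$. Already at $q=0$, Theorem B goes beyond the two leaders and single time treated in [BB1].

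**Theorem C (leader changes).** For $q\in(0,1)$,
$$\lim_{t\to\infty}\frac{\mathbb E\,\mathcal S(t)}{\sqrt t}=\frac{2\,\mathbb E\mathcal X_1}{\sqrt{1+q}}\in(0,\infty).$$

### Method and credit

For $q>0$ a particle can be blocked by those behind it, so the finite reduction of [BB1] no longer applies. We replace it by geometric sampling of particles. This is a version, with several type cutoffs, of the Mallows coloring of [BB2]. It is also a probabilistic form of the dualities and observables in [K, BW2].

We identify the diffusive limit of the sample using eigenfunctions of the kind introduced in [BW1], together with an inversion formula proved below. Lattice transition formulas of this type appear in [BW1, GMW, BB1], and the single-type Brownian system appears in [KPS, SS]. The passage to a Cauchy determinant in Section 5 follows the pattern of [BCS].

Constants $C$ may depend on $q$ and on the number of sampled particles.

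## 2. Reduction to finitely many particles

Give each bond a rate-$1$ clock that sorts its two values into increasing order, and a rate-$q$ clock that sorts them into decreasing order. All processes are driven by these clocks. Sorting commutes with every nondecreasing relabelling of the types.

Let $A_c(\eta)=\{x:\eta(x)\ge c\}$, and fix integer cutoffs $0\le c_1\le\dots\le c_N$. Let $G_1,\dots,G_N$ be independent, with $\mathbb P(G_i=g)=(1-q)q^g$ for $g\ge0$. A *sample* $Y$ from $\eta$ is defined for $i=N,N-1,\dots,1$ by
$$Y_i=\text{the $(1+G_i)$-th largest point of }A_{c_i}(\eta)\setminus\{Y_{i+1},\dots,Y_N\}.$$
We regard $Y$ as a configuration with a particle of type $i$ at $Y_i$ and holes elsewhere, and call $i$ its *label*.

Sample $Y(0)$ from $\eta_0$ and let it evolve to $Y(t)$ under the clocks. This is an $N$-particle multi-type ASEP. Write $x_1(t)>\dots>x_N(t)$ for its positions and $\sigma_t(j)$ for the label at $x_j(t)$.

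**Lemma 2.1.** Let $Y'$ be a fresh sample from $\eta_t$. For each $i$,
$$\big(A_{c_i}(\eta_t);Y_i(t),\dots,Y_N(t)\big)\overset d=\big(A_{c_i}(\eta_t);Y'_i,\dots,Y'_N\big).$$

*Proof.* To *promote* from a type $\alpha$ means to give the $(1+G)$-th particle of type $\alpha$ from the right a new type $\alpha^+$, placed immediately above $\alpha$ in the order.

At step $i$ of the sampling, merge into one type all unpromoted particles of original type at least $c_i$, and then promote from that type. The promoted types are ordered like their labels. After step $i$, both $A_{c_i}$ and $(Y_i,\dots,Y_N)$ are obtained by nondecreasing relabellings. Merging commutes with the dynamics, so it suffices to show that promotion commutes with it in law.

Consider the generator of one bond. Suppose the two sites do not both carry $\alpha$. Then an exchange preserves the order of the $\alpha$-particles, and promotion preserves the exchange rate. So the two operations commute for each value of $G$.

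Suppose both sites carry $\alpha$. Then the bond does nothing before promotion. After promotion it acts only on the outcomes $(\alpha,\alpha^+)$ and $(\alpha^+,\alpha)$. Their weights are in the ratio $1:q$, which is stationary for the bond.

Thus promotion commutes with the dynamics restricted to $[-M,M]$. Almost surely, infinitely many bonds in each direction have no ring during $[0,t]$, and the far right is empty. Hence on any fixed half-line $[-K,\infty)$ the restricted and full dynamics agree for large $M$. Let $M\to\infty$. ∎

Take all cutoffs equal to $0$ and consider the event $G_1=\dots=G_N=0$. The lemma gives
$$\mathbb P\big((X_1(t),\dots,X_N(t))\in\cdot\big)\le(1-q)^{-N}\,\mathbb P(x(t)\in\cdot). \tag{2.1}$$
For $N=1$, $x(t)$ is a random walk with rates $1$ and $q$, started at $-G$.

Define
$$[h]_n=\prod_{i=0}^{n-1}(1-q^{h-i})\ \text{ for }h\ge n,\qquad [h]_n=0\ \text{ for }h<n.$$
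This is the probability that $n$ successive draws from one set all fall among its $h$ largest points.

The probability that $n$ draws include all of the $m$ largest points is $[n]_m$. Indeed, the largest point is drawn with probability $1-q^n$. Given when it is drawn, the other $n-1$ draws are geometric draws from the remaining set, by lack of memory. Induction on $m$ finishes the computation.

**Lemma 2.2.** Let $0=k_0\le k_1\le\dots\le k_p$ and $n\ge m$. Use $N=(p+1)n$ cutoffs, with each $k_l$ repeated $n$ times. For each $t$, outside an event of probability at most $\delta_n=(p+1)\,m\,q^{n-m+1}$, we have for all $j\le m$ and $l\le p$
$$X_j(t)=x_j(t),\qquad L_j(t)\ge k_l\iff\sigma_t(j)>ln.$$

*Proof.* Let $B_l=\{Y_i(t):i>ln\}$. By Lemma 2.1, $B_l\subset A_{k_l}(\eta_t)$, and $B_l$ contains the $m$ largest points of that set with probability at least $[n]_m\ge1-mq^{n-m+1}$.

Suppose this holds for every $l$. The case $l=0$ gives $X_j=x_j$ for $j\le m$. If $L_j\ge k_l$, then $X_j$ is among the $m$ largest points of $A_{k_l}$, so $X_j\in B_l$. The converse follows from $B_l\subset A_{k_l}$. ∎

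## 3. The diffusive limit of the sample

### 3.1. Eigenfunctions

Let $s_i$ be the transposition $(i,i+1)$, let $\ell$ be the length function on the symmetric group $\mathfrak S_N$, and let $\omega$ be its longest element. Permutations act on functions by $(\pi f)(w)=f(w_{\pi(1)},\dots,w_{\pi(N)})$. Define
$$b_i=\frac{w_{i+1}-qw_i}{w_i-w_{i+1}},\qquad T_i=1+b_i(1-s_i),\qquad \bar T_i=T_i-(1-q).$$
These are the Demazure–Lusztig operators [L]. Both families satisfy the braid relations, and $(T_i-1)(T_i+q)=0$. Thus $T_\sigma$ and $\bar T_\sigma$ are defined by reduced words, and
$$T_\sigma(T_i-1)=\begin{cases}T_{\sigma s_i}-T_\sigma,&\sigma(i)<\sigma(i+1),\\ q\,(T_{\sigma s_i}-T_\sigma),&\sigma(i)>\sigma(i+1).\end{cases} \tag{3.1}$$
The operators commute with multiplication by symmetric functions and with dilations of $w$.

The quotient $(1-s_i)f/(w_i-w_{i+1})$ is the average of $(\partial_i-\partial_{i+1})f$ over the segment from $w$ to $s_iw$. Hence $T_i$ preserves the class of functions that are holomorphic for $\operatorname{Re}w_j>0$ and have all derivatives polynomially bounded on our contour. For $e_x(w)=e^{w\cdot x}$, the same observation gives, on the contour,
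$$|T_\sigma e_x(w)|\le C(1+|w|)^Ce^{C|x|}. \tag{3.2}$$

**Lemma 3.1.** Let $z\in\mathbb C^N$ have small, distinct coordinates, and put $\xi_j=(1-qz_j)/(1-z_j)$ and $\xi^x=\prod_j\xi_j^{x_j}$. Let $T_\sigma$ act on $z$. Then $\Psi(x,\sigma)=T_\sigma\xi^x$ satisfies, from any deterministic initial state,
$$\mathbb E\,\Psi(x(t),\sigma_t)=e^{tE}\,\Psi(x(0),\sigma_0),\qquad E=\sum_j(\xi_j+q\xi_j^{-1}-1-q).$$

*Proof.* Since $E$ is symmetric, the generator of independent walks multiplies $\Psi$ by $E$. When $x_i=x_{i+1}+1$, two free jumps are suppressed and an exchange of labels is added. By (3.1), the resulting correction is
$$T_\sigma\Big[(T_i-1)\xi^x-(\xi_{i+1}+q\xi_i^{-1}-1-q)\xi^x\Big].$$
It vanishes because $(1-s_i)\xi^x=\xi^x(\xi_i-\xi_{i+1})/\xi_i$ and
$$b_i(z)(\xi_i-\xi_{i+1})=\frac{(1-q)(z_{i+1}-qz_i)}{(1-z_i)(1-z_{i+1})}=\xi_i\xi_{i+1}+q-(1+q)\xi_i.$$
So $\Psi$ is an eigenfunction of the generator. It grows at most exponentially and the jump rates are bounded, which gives the claim. ∎

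### 3.2. Two estimates

**Lemma 3.2.**

(a) For all initial states and all $x$, we have $\mathbb P(x(t)=x)\le Ct^{-N/2}$.

(b) For fixed $K,\lambda>0$, the expectation $\mathbb E\exp(\lambda|x_j(t)-(1-q)t|/\rho_t)$ is bounded uniformly over $t\ge1$ and initial states with $|x(0)|\le K\rho_t$.

*Proof.* (a) The positions form a single-type ASEP. Every configuration allows equally many left and right jumps, so counting measure is invariant. The Dirichlet form $\mathcal E$ is a multiple of the nearest-neighbour form on $\{x_1>\dots>x_N\}$.

Replace $x_j$ by $x_j+j$ and extend functions symmetrically to $\mathbb Z^N$. This changes the $\ell^1$ norm, the $\ell^2$ norm and the Dirichlet form by bounded factors. The Nash inequality on $\mathbb Z^N$ therefore gives
$$\|f\|_2^{2+4/N}\le C\,\mathcal E(f)\,\|f\|_1^{4/N}.$$
Since $\frac d{dt}\|P_tf\|_2^2=-2\mathcal E(P_tf)$, we obtain $\|P_t\|_{1\to2}\le Ct^{-N/4}$. The adjoint semigroup has the same Dirichlet form and obeys the same bound. Composing the two bounds gives (a).

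(b) Suppose $q>0$. For a scalar $\xi>0$, the function $\sum_jq^j\xi^{x_j}$ is an eigenfunction with eigenvalue $\xi+q/\xi-1-q$, because the two suppressed terms at each adjacent pair cancel. Take $\xi=e^{\pm\lambda/\rho_t}$.

If $q=0$, then $x_1$ is a Poisson process. With $\Pi$ the Poisson clock of particle $j+1$,
$$x_{j+1}(s)=\Pi(s)+\min\Big\{x_{j+1}(0),\ \min_{u\le s}\big(x_j(u)-1-\Pi(u)\big)\Big\}.$$
Hence
$$\sup_{s\le t}|x_{j+1}(s)-s|\le|x_{j+1}(0)|+1+\sup_{s\le t}|x_j(s)-s|+2\sup_{s\le t}|\Pi(s)-s|.$$
Induction on $j$ and Doob's inequality finish the proof. ∎

### 3.3. Inversion

Let $W=\{y\in\mathbb R^N:y_1>\dots>y_N\}$ and $y^*=(y_N,\dots,y_1)$.

**Lemma 3.3.** Let $g\in C_c^\infty(W)$ and $\hat g(w)=\int g(y)e^{-w\cdot y^*}dy$. For $x\in W$ and $\sigma,\tau\in\mathfrak S_N$,
$$\int\Delta\,\hat g\;\bar T_{\omega\sigma^{-1}}T_\tau e_x\,[dw]=\mathbf 1_{\{\sigma=\tau\}}\,g(x).$$

*Proof.* If $\ell(s_i\kappa)>\ell(\kappa)$, then in the Hecke algebra
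$$\bar T_iT_\kappa=T_{s_i\kappa}-(1-q)T_\kappa,\qquad \bar T_iT_{s_i\kappa}=qT_\kappa.$$
So the coefficient of $T_{s_i\kappa}$ in $\bar T_ih$ equals the coefficient of $T_\kappa$ in $h$. Iterating, the coefficient of $T_\omega$ in $\bar T_{\omega\sigma^{-1}}T_\tau$ is $\mathbf 1_{\{\sigma=\tau\}}$. It therefore suffices to treat $\sigma=\omega$.

Write $T_\tau=\sum_\pi c_\pi(w)\,\pi$. Then $\pi e_x=e_{\pi x}$, where $(\pi x)_i=x_{\pi^{-1}(i)}$. Put
$$I(\pi)=\{(i,j):i<j,\ (\pi x)_i>(\pi x)_j\},\qquad V=\prod_{i<j}(w_j-w_i).$$

*Step 1: $Vc_\pi$ is a polynomial.* Suppose an operator $H=V^{-1}\sum_\pi p_\pi\pi$, with polynomials $p_\pi$, maps polynomials to polynomials. At a generic point of the hyperplane $w_i=w_{i+1}$, the permuted points coincide only in the pairs $\{\pi,s_i\pi\}$. Since $Hf$ has no pole for any polynomial $f$, we get $p_\pi+p_{s_i\pi}=0$ on that hyperplane. Now
$$(1-s_i)H=V^{-1}\sum_\pi\big(p_\pi+s_i(p_{s_i\pi})\big)\pi,$$
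and each numerator is divisible by $w_i-w_{i+1}$. So $T_iH$ has the same form as $H$. Induct, starting from the identity.

*Step 2: cancellation of poles.* Expand $T_\tau$ along a reduced word, using $T_k=(1+b_k)-b_ks_k$. Each contribution to $c_\pi$ corresponds to a path from the identity to $\pi$. A step $\pi'\to\pi's_k$ carries the factor
$$\frac{w_{\pi'(k+1)}-qw_{\pi'(k)}}{w_{\pi'(k+1)}-w_{\pi'(k)}}.$$
If $i<j$ and $(i,j)\notin I(\pi)$, then $j$ precedes $i$ in the word $\pi(1)\cdots\pi(N)$. So some step of the path has numerator $w_j-qw_i$, and different pairs use different steps. All denominators are products of differences of variables, and are coprime to these numerators. With Step 1, this gives
$$\Delta\,c_\pi=\frac{P_\pi(w)}{\prod_{(i,j)\in I(\pi)}(w_j-qw_i)}$$
for a polynomial $P_\pi$.

The expansion also shows that $\Delta c_\omega=\mathbf 1_{\{\tau=\omega\}}$. By Fourier inversion, the term $\pi=\omega$ contributes $\mathbf 1_{\{\tau=\omega\}}g(x)$.

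*Step 3: the other terms vanish.* If $\pi\ne\omega$, then $I(\pi)$ is nonempty. Write
$$\frac1{w_j-qw_i}=\int_0^\infty e^{-u_{ij}(w_j-qw_i)}\,du_{ij}.$$
The contribution of $\pi$ becomes an integral over $u_{ij}>0$ of derivatives of the function $v\mapsto g(v^*)$, evaluated at
$$v=\pi x-d,\qquad d=\sum_{(i,j)\in I(\pi)}u_{ij}(\mathbf e_j-q\mathbf e_i).$$
Here $\mathbf e_j$ are the coordinate vectors. These derivatives vanish unless $v$ is increasing.

If $v$ were increasing, then $d_i>d_j$ for every $(i,j)\in I(\pi)$. Consider the indices that occur in $I(\pi)$. One with the largest value of $d$ is never the second entry of a pair, so this value is at most $0$. One with the smallest value of $d$ is never a first entry, so this value is positive. This is a contradiction. ∎

### 3.4. The limit

**Proposition 3.4.** Suppose the cutoffs depend on $t$ and $c_i/\rho_t\to a_i$. Put $\mathbf a=(a_1,\dots,a_N)$. Then
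$$\Big(\frac{x(rt)-(1-q)rt}{\rho_t},\ \sigma_{rt}\Big)_{r>0}$$
converges in finite-dimensional distributions. At $r=1$ the limit has the following density on $W\times\mathfrak S_N$:
$$p_{\mathbf a}(y,\sigma)=\int\Delta(w)\,e^{\sum_jw_j^2/2-w\cdot y^*}\ \bar T_{\omega\sigma^{-1}}e_{-\mathbf a}\,[dw]. \tag{3.3}$$

*Proof.* First take deterministic initial states with $\sigma_0=\tau$ and $x(0)/\rho_t\to x^0\in\overline W$, and fix $r>0$. By Lemma 3.2(b) the rescaled laws are tight, and every subsequential limit $\mu$ has all exponential moments. By Lemma 3.2(a), $\mu$ has a bounded density, so it gives no mass to the boundary of $W$.

Fix $w$ with distinct coordinates and apply Lemma 3.1 with $z=w/((1-q)\rho_t)$. Then
$$\rho_t\log\xi_j\to w_j,\qquad t\big(\xi_j+q\xi_j^{-1}-1-q-(1-q)\log\xi_j\big)\to w_j^2/2.$$
Multiply the identity of Lemma 3.1 by the symmetric factor $\prod_j\xi_j^{-(1-q)rt}$. Lemma 3.2(b) gives uniform integrability, so
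$$\sum_\sigma\int T_\sigma e_y\ \mu(dy,\sigma)=e^{r\sum_jw_j^2/2}\ T_\tau e_{x^0}.$$
By Lemma 3.3, (3.2) and Fubini's theorem, $\mu$ has density
$$\int\Delta(w)\,e^{r\sum_jw_j^2/2-w\cdot y^*}\ \bar T_{\omega\sigma^{-1}}T_\tau e_{x^0}\,[dw]. \tag{3.4}$$
Thus the rescaled transition kernels converge along every convergent sequence of initial states. The Markov property and translation invariance then give convergence of finite-dimensional distributions.

For the sampled initial state, condition on the variables $G_i$. Since $|Y_i(0)+c_i|\le N+G_i$, we have $x(0)/\rho_t\to-\mathbf a$. For large $t$, the permutation $\sigma_0$ only permutes indices with equal $a_i$. Every such permutation $\tau$ satisfies $T_\tau e_{-\mathbf a}=e_{-\mathbf a}$. So (3.4) does not depend on $\sigma_0$, and at $r=1$ it equals (3.3). ∎

**Lemma 3.5.** Under the density (3.3),
$$\mathbb P\big(\sigma(N)=k,\ y_N\in dy\big)=dy\int\Delta(w)\,w_k\prod_{j=1}^N\frac{e^{w_j^2/2-(y+a_j)w_j}}{w_j}\,[dw].$$

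*Proof.* Integrating $e^{-w\cdot y^*}$ over $y_1>\dots>y_{N-1}>y_N$ gives $e^{-y_N\sum_jw_j}B_N$, where
$$B_N=\prod_{j=2}^N(w_j+\dots+w_N)^{-1}.$$
The function $\Delta b_i$ is symmetric in $w_i,w_{i+1}$ and has no pole on the contour. So $\bar T_i$ is symmetric for the bilinear form
$$(f,g)\mapsto\int\Delta\,fg\,e^{\sum_j(w_j^2/2-y_Nw_j)}[dw].$$
We may therefore move $\bar T_{\omega\sigma^{-1}}$ onto $B_N$, where it becomes $\bar T_{\sigma\omega}$. It remains to prove
$$\sum_{\kappa:\ \kappa(1)=k}\bar T_\kappa B_N=\frac{w_k}{w_1\cdots w_N}. \tag{3.5}$$

This is clear for $N=1$. In general, write $\kappa=s_{k-1}\cdots s_1\kappa'$ with $\kappa'(1)=1$; the lengths add. Apply (3.5) to the variables $w_2,\dots,w_N$, sum over $k$, and divide by $w_2+\dots+w_N$. This gives
$$\sum_{\kappa'}\bar T_{\kappa'}B_N=\frac{w_1}{w_1\cdots w_N}.$$
Since $\bar T_iw_i=w_{i+1}$, (3.5) follows. ∎

## 4. Proof of Theorem B

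**Part 1.** Fix $m$, finitely many times $r$, and levels $0=\alpha_0<\dots<\alpha_p$. Put $k_l=\lceil\alpha_l\rho_t\rceil$. Consider the joint law of the variables $X_j^t(r)$ and $\mathbf 1\{L_j^t(r)\ge\alpha_l\}$, for $j\le m$.

By Lemma 2.2, its total variation distance from the corresponding law for the sample is at most $\delta_n$ times the number of times. The law for the sample converges, by Proposition 3.4. Since $\delta_n\to0$ and does not depend on $t$, the original law converges as well.

The set $A_c(\eta_t)$ has the law of $A_0(\eta_t)-c$. Therefore
$$\mathbb P\big(L_j(t)\ge c,\ X_j(t)>x\big)\le\mathbb P\big(X_1(t)>x+c\big). \tag{4.1}$$
The rescaled positions are tight, so (4.1) shows that the rescaled types are tight. The levels $\alpha_l$ were arbitrary, so all subsequential limits agree.

**Part 2.** Total variation distance is lower semicontinuous under weak convergence. So the law of $(\mathcal X_1,\dots,\mathcal X_m)$ is within $\delta_n$ of an absolutely continuous law for every $n$, and hence has a density.

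Let $\tilde\eta_t$ be the process started from $\tilde\eta_0(x)=-x$ on all of $\mathbb Z$. Turning its negative types into holes gives $\eta_t$. We use the color-position symmetry [AAV, Theorem 1.4; BB3]. Combined with invariance under $\tilde\eta(x)\mapsto-\tilde\eta(-x)$, it says that the bijection $\tilde\eta_t$ has the same law as its inverse. Thus the $m$ largest types at sites $\ge u$ have the law of $(X_j(t)-u)_{j\le m}$.

On the event $X_m(t)\ge u>X_{m+1}(t)$, these types are $L_1(t),\dots,L_m(t)$ arranged in decreasing order. Take $u=\lfloor(1-q)t+y\rho_t\rfloor$, and let $\mathcal L^\downarrow$ be the decreasing rearrangement of $(\mathcal L_1,\dots,\mathcal L_m)$. For bounded continuous $f\ge0$ we get
$$\mathbb E\big[f(\mathcal L^\downarrow);\ \mathcal X_m>y>\mathcal X_{m+1}\big]\le\mathbb E f(\mathcal X_1-y,\dots,\mathcal X_m-y).$$
So the law of $\mathcal L^\downarrow$ restricted to this event is absolutely continuous. Almost surely the event holds for some rational $y$, so $(\mathcal L_1,\dots,\mathcal L_m)$ has a density. In particular ties have probability zero, and the ordering permutation converges in law.

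Passing to the limit in Lemma 2.2 now gives the joint law.

**Proposition 4.1.** Let $0=\alpha_0<\dots<\alpha_p$ and $n\ge m$. Let $\mathbf a$ list each $\alpha_l$ exactly $n$ times, and let $(y,\sigma)$ have density (3.3). The laws of
$$\big(\mathcal X_j,\ \mathbf 1\{\mathcal L_j\ge\alpha_l\}\big)_{j\le m,\,l\le p}\qquad\text{and}\qquad\big(y_j,\ \mathbf 1\{\sigma(j)>ln\}\big)_{j\le m,\,l\le p}$$
differ by at most $(p+1)mq^{n-m+1}$ in total variation. For $q=0$ they coincide already when $n=m$.

**Part 3.** Fix a configuration $\eta$, a cutoff $c\ge0$, and a site $x\in A_c(\eta)$. Let $h$ and $h'\ge h$ be the numbers of points of $A_c(\eta)$ and $A_0(\eta)$ strictly to the right of $x$.

Sample with $N-n$ cutoffs equal to $0$ and $n$ cutoffs equal to $c$. Let $E_{N,n}(x)$ be the event that the leftmost sampled point is $x$ and that its label exceeds $N-n$. On this event, the first $n$ draws consist of $x$ and $n-1$ points to its right, and all later draws lie to its right. Hence
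$$\mathbb P(E_{N,n}(x)\mid\eta)=\big([h+1]_n-[h]_n\big)\,[h'-n+1]_{N-n}.$$

The $q$-binomial theorem gives $\sum_k(-1)^kq^{\binom k2}[d]_k/(q;q)_k=\mathbf 1_{\{d=0\}}$. For $N\ge m\ge n$ we also have
$$[h'-n+1]_{N-n}=[h'-n+1]_{m-n}\,[h'-m+1]_{N-m},$$
$$[h+1]_n-[h]_n=(1-q^n)\big([h]_{n-1}-[h]_n\big).$$
Therefore
$$\sum_{n=1}^m\sum_{N\ge m}\gamma_{m,n,N}\,\mathbb P(E_{N,n}(x)\mid\eta)=\mathbf 1_{\{h'=m-1\}}\sum_{n=1}^m\big([h]_{n-1}-[h]_n\big)=\mathbf 1_{\{h'=m-1\}},$$
where the last step uses $h\le h'<m$. If $x\notin A_c(\eta)$, every term on the left vanishes. So for every site $x$, the left side equals $\mathbf 1\{X_m=x,\ L_m\ge c\}$.

Take $\eta=\eta_t$ and $c=\lceil a\rho_t\rceil$. Sum over $x$ in a rescaled interval $U$, and take expectations. By Lemma 2.1, Proposition 3.4 and Lemma 3.5, the probability indexed by $(N,n)$ converges to $\int_UJ_{N,n}(y,a)\,dy$. Each probability is at most $1$, and $\sum_{n,N}|\gamma_{m,n,N}|<\infty$. Dominated convergence gives (1.4). ∎

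## 5. Proof of Theorem A

### The formula

Take $m=n=1$ and $N=k+1$ in (1.4), and rename $w_N$ as $w_0$. We use the identity [M, III (1.4)]
$$\sum_{\pi\in\mathfrak S_k}\pi\prod_{i<j}\frac{w_i-qw_j}{w_i-w_j}=\frac{(q;q)_k}{(1-q)^k}.$$
Together with Cauchy's determinant formula, it gives
$$\frac{q^{\binom k2}}{(q;q)_k}\sum_{\pi\in\mathfrak S_k}\pi\,\frac{\Delta(w_1,\dots,w_k)}{w_1\cdots w_k}=\det\Big[\frac1{w_i-qw_j}\Big]_{i,j=1}^k.$$

Let $M$ be the matrix indexed by $0\le i,j\le k$ with $M_{i0}=1$, and $M_{ij}=1/(w_i-qw_j)$ for $j\ge1$. Subtracting row $0$ from the other rows shows that
$$\det M=\det\Big[\frac1{w_i-qw_j}\Big]_{i,j=1}^k\ \prod_{j=1}^k\frac{w_0-w_j}{w_0-qw_j}.$$
Symmetrizing in $w_1,\dots,w_k$ therefore yields
$$\frac{q^{\binom k2}}{(q;q)_k}J_{k+1,1}=\frac1{k!}\int e^{-aw_0}\det M\ \prod_{i=0}^ke^{w_i^2/2-yw_i}\,[dw].$$

Write column $j\ge1$ of $M$ as $\int_0^\infty e^{-v_j(w_i-qw_j)}dv_j$. In the notation of (1.2),
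$$e^{-aw_0}\det M=\int_{(0,\infty)^k}\det\big[e^{-(v_j-u_i)w_i}\big]_{i,j=0}^k\,dv.$$
This integral converges absolutely because $q<1$. Now integrate row $i$ over $w_i$, using $\int e^{w^2/2-xw}[dw]=\varphi(x)$. This gives (1.2).

### The tail

The case $q=0$ is explicit, so let $q>0$. Let $\nu$ be the centred normal density with variance $1/(1-q^2)$, and let $h_k$ be its orthonormal polynomials. Define vectors in $\ell^2$ by
$$f_z=\big(q^{k/2}h_k(z)\big)_{k\ge1},\qquad g_z=(1,f_z).$$
Mehler's formula reads $\varphi(z-qz')=\nu(z)\langle g_z,g_{z'}\rangle$. Taking $z'=z$ gives
$$\|f_z\|^2\le Ce^{q(1-q)z^2}. \tag{5.1}$$

Put $\theta=y/(1-q)$. The substitution $z=\theta+v$ turns the kernel $\varphi(y+v-qv')$ on $(0,\infty)$ into $\varphi(z-qz')$ on $(\theta,\infty)$. After conjugation by $\sqrt\nu$, this kernel is symmetric and trace class. It has the same nonzero eigenvalues as
$$\Gamma=\int_\theta^\infty g_zg_z^{\mathsf T}\nu(z)\,dz.$$
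By orthonormality,
$$I-\Gamma=\operatorname{diag}(0,1-q,1-q^2,\dots)+\int_{-\infty}^\theta g_zg_z^{\mathsf T}\nu(z)\,dz=:\begin{pmatrix}\varepsilon&\beta^{\mathsf T}\\ \beta&Q\end{pmatrix}.$$
Here $\varepsilon=\Phi(\lambda y)>0$, with $\lambda=\sqrt{(1+q)/(1-q)}$. This operator is positive definite. Fredholm's formula for the bordered series (1.2) thus gives
$$D_q(y,a)=\det(I-\Gamma)\Big[\varphi(y+a)+\nu(\theta)\int_0^\infty\big\langle g_\theta,(I-\Gamma)^{-1}g_{\theta+v}\big\rangle\,\varphi(y+a+v)\,dv\Big]. \tag{5.2}$$

Let $y\to-\infty$. Then $\|Q^{-1}\|\le(1-q)^{-1}$ and $\det Q\to(q;q)_\infty$. By Cauchy–Schwarz,
$$\|\beta\|^2\le\varepsilon\int_{-\infty}^\theta\|f_z\|^2\nu(z)\,dz=o(\varepsilon).$$
So the Schur complement $\varepsilon'=\varepsilon-\beta^{\mathsf T}Q^{-1}\beta$ satisfies $\varepsilon'\sim\varepsilon$, and $\det(I-\Gamma)\sim(q;q)_\infty\varepsilon$. Block inversion gives
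$$\big\langle g_\theta,(I-\Gamma)^{-1}g_z\big\rangle=\langle f_\theta,Q^{-1}f_z\rangle+\frac{(1-\beta^{\mathsf T}Q^{-1}f_\theta)(1-\beta^{\mathsf T}Q^{-1}f_z)}{\varepsilon'}.$$

We have $\varepsilon\le e^{-(1-q^2)\theta^2/2}$ and $q(1-q)<(1-q^2)/2$. Also $(\theta+v)^2\le\theta^2+v^2$ for $v\ge0$. So (5.1) gives $\sqrt\varepsilon\,\|f_{\theta+v}\|=o(1)e^{v^2/8}$, uniformly in $v\ge0$. Hence
$$\varepsilon\big\langle g_\theta,(I-\Gamma)^{-1}g_{\theta+v}\big\rangle=1+o(1)e^{v^2/8}.$$
For $x\ge0$, rescaling $v$ shows that $\int_0^\infty e^{v^2/8}\varphi(x+v)\,dv\le\frac2{\sqrt3}\bar\Phi(x)$. Inserting these estimates in (5.2), we find that as $y\to-\infty$, uniformly in $a\ge-y$,
$$D_q(y,a)\sim(q;q)_\infty\Big[\Phi(\lambda y)\varphi(y+a)+\sqrt{1-q^2}\,\varphi(\lambda y)\bar\Phi(y+a)\Big]. \tag{5.3}$$

Put $R(a)=\bar\Phi\big(a\sqrt{(1+q)/2}\big)$. The two terms in brackets have integrals $R(a)$ and $(1-q)R(a)$ over $y\in\mathbb R$. For fixed $K>0$, the regions $y>-K$ and $y<-a$ contribute $O(\bar\Phi(a-K))=o(R(a))$ to these integrals.

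The same bound holds for the contribution of these regions to $\mathbb P(\mathcal L_1>a)$. Indeed, (2.1) shows that the density of $\mathcal X_1$ is at most $\varphi/(1-q)$, and (4.1) gives
$$\mathbb P(\mathcal L_1>a,\ \mathcal X_1>-K)\le\mathbb P(\mathcal X_1>a-K).$$
Integrate (5.3) over $[-a,-K]$, divide by $1-q$, and let $a\to\infty$ and then $K\to\infty$. This proves (1.3).

A half-normal tail has the form $2\bar\Phi(ca)$. By (1.3), such a tail would require $c=\sqrt{(1+q)/2}$ and $(2-q)(q^2;q)_\infty=2$. The second equality fails for $q>0$. ∎

## 6. Proof of Theorem C

Let $g=X_1-X_2-1$, $g'=X_2-X_3-1$ and $I=\mathbf 1\{L_1>L_2\}$. Put
$$\Theta(t)=\mathbb E\int_0^t\mathbf 1_{\{g=0\}}\,ds,\qquad\Theta_I(t)=\mathbb E\int_0^tI\,\mathbf 1_{\{g=0\}}\,ds.$$
The type $L_1$ changes exactly when the first two particles are exchanged. The position $X_1$ jumps right at rate $1$ and left at rate $q\mathbf 1_{\{g>0\}}$. Hence
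$$\mathbb E\,\mathcal S(t)=\Theta-(1-q)\Theta_I,\qquad q\,\Theta=\mathbb EX_1(t)-(1-q)t. \tag{6.1}$$

By (2.1) with $N=1$, the variables $X_1^t(1)$ are uniformly integrable. So $q\Theta/\rho_t\to\mathbb E\mathcal X_1<\infty$. By Lemma 2.1, $\mathcal X_{1+G}$ is standard normal for an independent geometric variable $G$. It is at most $\mathcal X_1$, and strictly smaller with probability $q$. Therefore $\mathbb E\mathcal X_1>0$.

It remains to compare $\Theta_I$ with $\Theta$. For $s,k\ge1$ we claim that
$$\mathbb P(g(s)\le k)\le Ck\,s^{-1/2},\qquad\mathbb P\big(g(s)\le k,\ g'(s)=0\big)\le Ck\,s^{-3/4}. \tag{6.2}$$
The first bound follows from (2.1) with $N=2$, because the gap in a two-particle ASEP is a reflected symmetric random walk.

For the second, (2.1) with $N=1$ and a fourth moment bound give $\mathbb P(|X_1(s)-(1-q)s|>s^{3/4})\le C/s$. Outside this event, there are $O(ks^{3/4})$ triples $(X_1,X_2,X_3)$ with $g\le k$ and $g'=0$. Each has probability $O(s^{-3/2})$, by (2.1) and Lemma 3.2(a). This proves (6.2).

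Choose a smooth function $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $K\ge1$, put $F=I\,\psi(g/K)$.

When $g,g'\ge1$, the indicator $I$ cannot change, and $g$ moves by $\pm1$ at equal rates $1+q$. When $g=0$ and $g'\ge1$, only an exchange of the first two particles changes $F$. The generator $\mathcal G$ therefore satisfies
$$\Big|\mathcal GF-\mathbf 1_{\{g=0\}}\big(1-(1+q)I\big)\Big|\le CK^{-2}\mathbf 1_{\{g\le3K\}}+C\,\mathbf 1_{\{g\le3K,\ g'=0\}}.$$
Dynkin's formula and (6.2) give, for $t\ge1$,
$$|\Theta-(1+q)\Theta_I|\le C+C\sqrt t/K+CKt^{1/4}.$$
Taking $K=t^{1/8}$ shows that $\Theta_I=\Theta/(1+q)+o(\sqrt t)$. By (6.1),
$$\mathbb E\,\mathcal S(t)=\frac{2q}{1+q}\,\Theta+o(\sqrt t)=\frac{2\,\mathbb E\mathcal X_1}{\sqrt{1+q}}\sqrt t+o(\sqrt t).\qquad∎$$
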